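\documentclass[a4paper,10pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calK}{\mathcal K}
\newcommand{\calE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact asymptotics of the Lee--Yang gap\\ in the sub-critical planar Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lee--Yang gap of the square-lattice Ising model, divided by the mass gap to the power $15/8$, converges at a polynomial rate as $\beta\uparrow\beta_c$. The limit is given by the Yang--Lee edge of the massive scaling limit. This answers a question of Borgnia, Chung and Shapiro, who bounded the ratio above and below. We also obtain a finite-size estimate for the first zero which is uniform up to the critical point, and bounds on the field derivatives of the pressure with the optimal exponential constant. The proof combines a doubling argument, a random sampling of the magnetic field and Markov's polynomial inequality.
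\end{abstract}

\section{Statement and notation}\label{sec:statement}

For a sequence of self-adjoint operators, convergence of the densities of states does not force convergence of the spectral edges: a vanishing fraction of the eigenvalues may remain outside the limiting support. The same difficulty arises for the Lee--Yang zeros of the planar Ising model near its critical point. The massive scaling limit determines each moment of the rescaled distribution of zeros, whereas the Lee--Yang gap depends only on the zero nearest to the origin. In this note we show that the gap nevertheless converges to its continuum counterpart.

For a finite $\Lambda\subset\ZZ^2$ with nearest-neighbour edge set $E(\Lambda)$, the free-boundary partition function is
\[
 Z_{\beta,\Lambda}(h)=\sum_{\sigma\in\{-1,1\}^\Lambda}
 \exp\Big(\beta\sum_{\{x,y\}\in E(\Lambda)}\sigma_x\sigma_y+\beta hM_\Lambda\Big),
 \qquad M_\Lambda=\sum_{x\in\Lambda}\sigma_x .
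\]
We denote the zero-field expectation by $\EE_{\beta,\Lambda}$, and by $\EE_\beta$ in infinite volume. Let $\Lambda_L=[-L,L]^2\cap\ZZ^2$ and $\beta_c=\frac12\log(1+\sqrt2)$. For $\beta<\beta_c$, the \emph{mass gap}, that is, the axial decay rate of the two-point function, equals
\begin{equation}\label{eq:mass}
 m_\beta=-2\beta-\log\tanh\beta=4(\beta_c-\beta)+O\big((\beta_c-\beta)^2\big).
\end{equation}
The zeros of $Z_{\beta,\Lambda}$ are purely imaginary \cite{LY}, and the \emph{Lee--Yang gap} is
\[
 \calL_{\beta,\Lambda}=\inf\{s>0:Z_{\beta,\Lambda}(\ii s)=0\},\qquad
 \calL_\beta=\inf_{L\ge0}\calL_{\beta,\Lambda_L}.
\]
Borgnia, Chung and Shapiro \cite[Theorem 1.1]{BCS} prove that, near $\beta_c$,
\begin{equation}\label{eq:bcs}
 c\,m_\beta^{15/8}\le\calL_\beta\le C\,m_\beta^{15/8},\qquad
 \frac{|\partial_h^{2k}\log Z_{\beta,\Lambda_L}(0)|}{|\Lambda_L|}\le(2k)!\,C^{2k}m_\beta^{2-15k/4},
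\end{equation}
and ask whether $\calL_\beta^{8/15}/m_\beta$ has a limit.

The candidate for the limit comes from the continuum. For $x_1,\dots,x_n\in\RR^2$, put
\begin{equation}\label{eq:S}
 S_a(x_1,\dots,x_n)=a^{-n/8}\,\EE_\beta\Big[\prod_{j=1}^n\sigma_{\lfloor x_j/a\rfloor}\Big],
 \qquad\text{where }m_\beta=a .
\end{equation}
If the second coordinates of the points are distinct, then $S_a$ converges as $a\downarrow0$. This is the scaling limit of Palmer and Tracy \cite{PT}; the convergence also follows from our estimates. Let $U_n$ be the Ursell functions formed from the limiting correlations. The \emph{continuum pressure} is the power series
\begin{equation}\label{eq:Phi}
 \Phi(z)=\sum_{n\ge2}\frac{z^n}{n!}\int_{(\RR^2)^{n-1}}U_n(0,x_2,\dots,x_n)\,dx_2\cdots dx_n .
\end{equation}

\begin{thm}\label{thm:main}
There are $A,C,\kappa>0$ and $\beta_0<\beta_c$ such that
\begin{equation}\label{eq:main}
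 \big|\calL_\beta\,m_\beta^{-15/8}-A\big|\le C\,m_\beta^{\kappa}
 \qquad(\beta\in(\beta_0,\beta_c)).
\end{equation}
In particular, as $\beta\uparrow\beta_c$,
\[
 \frac{\calL_\beta^{8/15}}{m_\beta}\longrightarrow A^{8/15},
 \qquad \calL_\beta\sim4^{15/8}A\,(\beta_c-\beta)^{15/8}.
\]
Moreover, $\Phi$ has radius of convergence $\beta_cA$ and is singular at $\pm\ii\beta_cA$.
\end{thm}

The second result concerns finite boxes and field derivatives.

\begin{thm}\label{thm:finite}
There are $c,C>0$ and $\beta_0<\beta_c$ such that, for $\beta\in(\beta_0,\beta_c)$ and $Lm_\beta\ge C$,
\begin{equation}\label{eq:finite}
 1\le\frac{\calL_{\beta,\Lambda_L}}{\calL_\beta}\le1+C\,\frac{\log^2(Lm_\beta)}{Lm_\beta}.
\end{equation}
Moreover, for every $k\ge1$, with $\ell_k=k\log^2(k+1)$,
\begin{equation}\label{eq:derivatives}
 \frac{c}{\ell_k^2}\,m_\beta^2\calL_\beta^{-2k}\le
 \frac{|\partial_h^{2k}\log Z_{\beta,\Lambda_L}(0)|}{(2k-1)!\,|\Lambda_L|}
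 \le C\,m_\beta^2\calL_\beta^{-2k}.
\end{equation}
Here the upper bound holds for all $L\ge0$, and the lower bound for $Lm_\beta\ge C\ell_k$.
\end{thm}

Thus $\calL_{\beta,\Lambda_L}\sim Am_\beta^{15/8}$ whenever $\beta\uparrow\beta_c$ and $Lm_\beta\to\infty$, however slowly. The derivative bound in \eqref{eq:bcs}, which contains an unspecified factor $C^{2k}$, is replaced by an estimate that is sharp up to a polynomial in $k$.

\paragraph{What are $A$ and $\kappa$?}
Up to normalization, $\Phi$ is the high-temperature scaling function studied by Fonseca and Zamolodchikov \cite{FZ}. No closed formula is known for its singularity. Numerical work places it at $0.1893$ in the conformal normalization of the spin \cite{XZ,MHB}. Since $\EE_{\beta_c}[\sigma_0\sigma_x]\approx0.7034\,|x|_2^{-1/4}$, this suggests $A\approx0.512$ and $A^{8/15}\approx0.70$; these figures are not rigorous. Our proof gives $\kappa=1/2400$, which we have not tried to optimize. We expect \eqref{eq:main} to hold with $\kappa=1$, but we have not proved this.

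\paragraph{Why can no zeros stay behind?}
Measure lengths in units of $m_\beta^{-1}$. In a square of side $\ell$, a single zero has density at least of order $\ell^{-2}$. The $n$th cumulant per unit area therefore locates the first zero up to a factor $\ell^{O(1/n)}$. On the other hand, this cumulant is essentially determined within distance $O(n)$. Taking $n$ proportional to $\ell$, we find that doubling the square moves the first zero by $O(\ell^{-1}\log\ell)$. These errors are summable over dyadic scales, uniformly in $\beta$.

\bigskip

Section~\ref{sec:finite} carries out this argument and proves Theorem~\ref{thm:finite}. A polynomial rate needs more, because zeros are very sensitive to errors in Taylor coefficients. In Section~\ref{sec:sampling} we replace the uniform field in the square by a field on polynomially many random points. In Section~\ref{sec:mesh} we show that the correlations at such points are almost polynomial in the mesh size, and use the Lee--Yang theorem at \emph{coarser} meshes to control the motion of the zeros. Section~\ref{sec:limit} concludes the proof of Theorem~\ref{thm:main}.

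Apart from \cite{BCS}, the closest rigorous result is that of Jiang and Newman \cite{JN}, who show at fixed $\beta$ that the limiting first zero is the radius of analyticity of the pressure. We use the monotonicity of Ursell functions of Camia, Jiang and Newman \cite{CJN}. A gap in its proof was found in \cite{BCS} and has since been repaired \cite{CJNe}, so the tree estimate of \cite[Appendix A]{BCS} is now unconditional. The doubling argument is modelled on the comparison of operator norms with traces on groups of polynomial growth \cite{Jol}. The sampling step views a real-rooted polynomial as the mean of random ones, as in \cite{MSS}. The comparison of meshes is a discrete, quantitative relative of Bronshtein's theorem \cite{Bro} on Lipschitz roots of hyperbolic polynomials. Its use of Markov's inequality on a grid goes back to Ehlich and Zeller \cite{EZ}, and is close in spirit to the polynomial method for strong convergence of random matrices \cite{CGTV}.

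Constants $c,C>0$ are absolute unless stated otherwise, and may vary from line to line. Except in the statement of Proposition~\ref{prop:ff} and in the appendix, $\beta<\beta_c$ is close to $\beta_c$.

\section{Preliminaries}\label{sec:prelim}

We parametrize the temperature by the mesh $a=m_\beta$, write $|x|$ for the supremum norm, and put
\[
 \phi_x=a^{-1/8}\sigma_x,\qquad \alpha=\alpha(a)=a^{-15/8}\beta\calL_\beta .
\]
By \eqref{eq:bcs}, there is an absolute constant $\bar\alpha$ with $c\le\alpha\le\bar\alpha$. We use four further known results.

\begin{enumerate}
\item \emph{The Lee--Yang theorem} \cite{LY}. Let $Q\subseteq\Lambda$ be finite, with $\Lambda$ finite or equal to $\ZZ^2$. Then
\begin{equation}\label{eq:LY}
 \EE_{\beta,\Lambda}\Big[\prod_{x\in Q}(1+t_x\sigma_x)\Big]\ne0
 \quad\text{if each $t_x$ is zero or has positive real part.}
\end{equation}
This is the usual statement in the fugacities $(1-t_x)/(1+t_x)$. Vanishing fields and infinite volume are covered by Hurwitz's theorem.

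\item \emph{The two-point bound} \cite[Lemma 5.1]{BCS}:
\begin{equation}\label{eq:decay}
 0\le G(x):=\EE_\beta[\sigma_0\sigma_x]\le C(1+|x|)^{-1/4}e^{-a|x|/2}.
\end{equation}

\item \emph{Mixing} \cite[Lemmas 4.2 and 5.2]{BCS}. Let $r\ge1/a$ be an integer. Consider the zero-field model on two graphs, each containing $[-2r,3r)^2\cap\ZZ^2$ and joined to it only along its boundary. The two laws of the spins in $[0,r)^2$ satisfy
\begin{equation}\label{eq:mixing}
 d_{\rm TV}\le Ce^{-car}.
\end{equation}
Indeed, by these lemmas both laws are at least $1-Ce^{-car}$ times one and the same probability measure.

\item \emph{Signs and monotonicity} (\cite{Shl}; \cite[Theorem 1]{CJN,CJNe}). In a finite zero-field ferromagnet, let $u_n(x_1,\dots,x_n)$ be the joint cumulant of $\sigma_{x_1},\dots,\sigma_{x_n}$, with repeated sites allowed. For even $n$, the quantity $(-1)^{n/2-1}u_n$ is nonnegative and nondecreasing in every coupling. For odd $n$, $u_n=0$.
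\end{enumerate}

We write $u_n^\Lambda$ for the Ursell functions of $\EE_{\beta,\Lambda}$, and from now on $u_n=u_n^{\ZZ^2}$. For nonempty $Q$ and $\Lambda$ as in \eqref{eq:LY}, Hadamard factorization gives
\begin{equation}\label{eq:product}
 \mathcal Z_{Q,\Lambda}(z):=\EE_{\beta,\Lambda}\big[e^{za^{15/8}M_Q}\big]=\prod_{j\ge1}\big(1+z^2/y_j^2\big),
 \qquad 0<y_1\le y_2\le\cdots.
\end{equation}
Set $\alpha_{Q,\Lambda}=y_1$. Expanding the logarithm, we obtain for even $n$
\begin{equation}\label{eq:pn}
 p_n(Q,\Lambda):=2\sum_jy_j^{-n}=\frac{a^{15n/8}}{(n-1)!}\sum_{x\in Q^n}|u_n^\Lambda(x)| .
\end{equation}
Thus $p_n$ is nondecreasing in $Q$ and in $\Lambda$. Since $p_2\le Ca^2|Q|$ by \eqref{eq:decay},
\begin{equation}\label{eq:sandwich}
 2\alpha_{Q,\Lambda}^{-n}\le p_n(Q,\Lambda)\le Ca^2|Q|\,\alpha_{Q,\Lambda}^{2-n}.
\end{equation}
It follows that $\alpha_{Q,\Lambda}=\lim_np_n^{-1/n}$ is nonincreasing in $Q$ and in $\Lambda$. In particular $\alpha_{Q,\Lambda}\ge\alpha$ for finite $\Lambda$, so
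\begin{equation}\label{eq:pn-upper}
 p_n(Q,\Lambda)\le Ca^2|Q|\,\alpha^{-n}.
\end{equation}
This bound passes to $\Lambda=\ZZ^2$ and gives $\alpha_{Q,\ZZ^2}\ge\alpha$ as well. For real $\ell\ge1$, define
\[
 Q_\ell=\{x\in\ZZ^2:ax\in[0,\ell)^2\},\qquad \alpha_\ell=\alpha_\ell(a)=\alpha_{Q_\ell,\ZZ^2}.
\]
Monotonicity and translation invariance show that $\alpha_\ell\downarrow\alpha$ as $\ell\to\infty$, for each fixed $a$.

We also need the tree estimate of \cite[Appendix A]{BCS}, in a form which retains the correct power of $a$.

\begin{lem}\label{lem:tree}
For even $n$, with $G_{ij}=G(x_i-x_j)$,
\begin{equation}\label{eq:tree}
 |u_n(x_1,\dots,x_n)|\le\sum_{T}\Big(\max_{e\in T}G_e^{1/2}\Big)\prod_{e\in T}G_e^{1/2},
\end{equation}
where $T$ runs over the trees on $\{1,\dots,n\}$. Consequently, for an absolute $C_0>1$,
\begin{equation}\label{eq:local}
 \frac{a^{15n/8-2}}{(n-1)!}\sum_{x_2,\dots,x_n\in\ZZ^2}|u_n(0,x_2,\dots,x_n)|\,e^{a\max_j|x_j|/8}\le C_0^n .
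\end{equation}
\end{lem}

\begin{proof}
Write $u(I)$ for the cumulant of the spins with labels in $I$. Let $|I|\ge4$ be even and $i\ne j\in I$. The joint cumulant of the product $\sigma_{x_i}\sigma_{x_j}$ and the remaining spins is $u(I)+\sum_Bu(B)u(I\setminus B)$, where $B$ runs over the even subsets containing $i$ but not $j$. It vanishes if $x_i=x_j$. Otherwise it is the derivative of $u(I\setminus\{i,j\})$ in the coupling between $x_i$ and $x_j$, which may be added with strength zero. Signs and monotonicity therefore give
\[
 |u(I)|\le\sum_B|u(B)|\,|u(I\setminus B)|,
\]
first in finite volume and then in the limit.

We prove \eqref{eq:tree} by induction, the case $n=2$ being an equality. Choose $i\ne j$ maximizing $G_{ij}$, and apply the induction hypothesis to $B$ and $I\setminus B$. The product of the two maxima is at most $G_{ij}$. Joining the two trees by $\{i,j\}$ gives a tree on $I$ whose maximum is $G_{ij}^{1/2}$, and each tree arises at most once. This proves \eqref{eq:tree}.

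For \eqref{eq:local}, bound the maximum in \eqref{eq:tree} by a sum over edges, and $\max_j|x_j|$ by the total length of the tree. By \eqref{eq:decay},
\[
 \sum_xG(x)^{1/2}e^{a|x|/8}\le Ca^{-15/8},\qquad \sum_xG(x)e^{a|x|/8}\le Ca^{-7/4}.
\]
Each tree with a marked edge thus contributes at most $C^na^{-15(n-2)/8-7/4}=C^na^{2-15n/8}$. There are at most $n^{n-1}\le e^n(n-1)!$ such trees.
\end{proof}

\section{The finite-size estimate}\label{sec:finite}

We first make the convergence $\alpha_\ell\downarrow\alpha$ uniform in the temperature.

\begin{prop}\label{prop:doubling}
There is an absolute $\ell_0$ such that, for $\ell\ge\ell_0$, we have $\alpha_\ell<2\bar\alpha$ and
\begin{equation}\label{eq:doubling}
 0\le\log\frac{\alpha_\ell}{\alpha}\le C\,\frac{\log\ell}{\ell}.
\end{equation}
\end{prop}

\begin{proof}
For even $n$, put
\[
 \mu_n=\mu_n(a)=\frac{a^{15n/8-2}}{(n-1)!}\sum_{x_2,\dots,x_n\in\ZZ^2}|u_n(0,x_2,\dots,x_n)| .
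\]
A fixed positive fraction of the sites of $Q_\ell$ lie at distance at least $\ell/(4a)$ from its complement. Restricting $x_1$ in \eqref{eq:pn} to these sites and using \eqref{eq:local} gives the first inequality in
\begin{equation}\label{eq:bulk}
 c\,\big(\mu_n-C_0^ne^{-\ell/32}\big)\le\frac{p_n(Q_\ell,\ZZ^2)}{a^2|Q_\ell|}\le\mu_n ;
\end{equation}
the second is immediate.

Set $\hat\alpha_\ell=\min(\alpha_\ell,2\bar\alpha)$. Choose $c_0>0$ so that $C_0^ne^{-\ell/32}\le(2\bar\alpha)^{-n}$ whenever $n\le c_0\ell$. For such $n$, the first inequality in \eqref{eq:bulk} and \eqref{eq:sandwich} give
\[
 \mu_n\le C\alpha_\ell^{2-n}+(2\bar\alpha)^{-n}\le C\hat\alpha_\ell^{-n}.
\]
The second inequality, at scale $2\ell$, gives $\alpha_{2\ell}^{-n}\le p_n(Q_{2\ell},\ZZ^2)\le C\ell^2\mu_n$. Hence
\[
 \hat\alpha_{2\ell}^{-n}\le C\ell^2\,\hat\alpha_\ell^{-n}.
\]
For large $\ell$, take the largest even $n\le c_0\ell$. We obtain $\log(\hat\alpha_\ell/\hat\alpha_{2\ell})\le C\ell^{-1}\log\ell$. Sum this over the scales $2^j\ell$, $j\ge0$. Since $\hat\alpha_{2^j\ell}\to\alpha$, the result is $\log(\hat\alpha_\ell/\alpha)\le C\ell^{-1}\log\ell$. For $\ell\ge\ell_0$ the right side is less than $\log2$. Then $\hat\alpha_\ell<2\bar\alpha$, so that $\hat\alpha_\ell=\alpha_\ell$.
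\end{proof}

Mixing transfers this estimate to free boundary conditions.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $r=\lfloor L/3\rfloor$, $\ell=ar$ and $Q=Q_\ell$, and assume that $\ell$ is large. Both $\mathcal Z=\mathcal Z_{Q,\ZZ^2}$ and $\mathcal Z=\mathcal Z_{Q,\Lambda_L}$ satisfy $|\mathcal Z(z)-1|\le e^{C\ell^2|z|^2}-1$, by \eqref{eq:product}. This is at most $1/2$ for $|z|\le2c_1/\ell$, if $c_1$ is small. By \eqref{eq:mixing} and Cauchy--Schwarz, the two functions differ by at most $Ce^{-c\ell}$ on $|z|\le c_1/\ell$, and so do their logarithms. Cauchy's estimate yields
\[
 |p_n(Q,\ZZ^2)-p_n(Q,\Lambda_L)|\le Cn(\ell/c_1)^ne^{-c\ell}.
\]
Let $n$ be the largest even integer below $c_2\ell/\log\ell$. If $c_2$ is small, the right side is at most $(2\bar\alpha)^{-n}\le\alpha_\ell^{-n}$. Using \eqref{eq:sandwich} twice, and then monotonicity, we get
\[
 \alpha_\ell^{-n}\le p_n(Q,\Lambda_L)\le C\ell^2\,\alpha_{\Lambda_L,\Lambda_L}^{2-n}.
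\]
Thus $\log(\alpha_{\Lambda_L,\Lambda_L}/\alpha_\ell)\le C\ell^{-1}\log^2\ell$. Together with \eqref{eq:doubling}, this proves \eqref{eq:finite}.

Now let $n=2k$. In the present notation, \eqref{eq:derivatives} reads
\begin{equation}\label{eq:derivatives2}
 \frac{c}{\ell_k^2}\le\frac{\alpha^n\,p_n(\Lambda_L,\Lambda_L)}{a^2|\Lambda_L|}\le C .
\end{equation}
The upper bound is \eqref{eq:pn-upper}. For the lower bound, take $L_k=\lceil C_1\ell_k/a\rceil$, with $C_1$ so large that \eqref{eq:finite} applies to $L_k$ for all $k\ge1$. The error term in \eqref{eq:finite} is then at most $C/k$, whence
\[
 p_n(\Lambda_{L_k},\Lambda_{L_k})\ge(1+C/k)^{-2k}\alpha^{-n}\ge c\,\alpha^{-n}.
\]
For $L\ge L_k$, the box $\Lambda_L$ contains at least $ca^2|\Lambda_L|/\ell_k^2$ disjoint translates of $\Lambda_{L_k}$. By \eqref{eq:pn} and monotonicity, each contributes at least $c\,\alpha^{-n}$ to $p_n(\Lambda_L,\Lambda_L)$.
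\end{proof}

\section{Sampling the field}\label{sec:sampling}

We next show that $\alpha_\ell$ can be read off from a number of spins which is polynomial in $\ell$ and independent of $a$. For weights $\omega\in[0,\infty)^{Q_\ell}$, define
\[
 P_\omega(z)=\EE_\beta\Big[\prod_{x\in Q_\ell}(1+z\omega_x\phi_x)\Big],\qquad
 \Gamma_x(\omega)=\sum_{y\in Q_\ell\setminus\{x\}}\omega_y\,\EE_\beta[\phi_x\phi_y].
\]
The polynomial $P_\omega$ is even in $z$ and affine in each weight. Its zeros are purely imaginary, by \eqref{eq:LY}.

\begin{lem}\label{lem:response}
For $\Re z>0$ and $x\in Q_\ell$,
\[
 \left|\frac{\partial_{\omega_x}P_\omega(z)}{P_\omega(z)}\right|\le\frac{|z|^3}{\Re z}\,\Gamma_x(\omega).
\]
\end{lem}

\begin{proof}
Write $P_\omega=P^0+z\omega_xP^1$, with $P^0,P^1$ independent of $\omega_x$, and let $g=P^1/P_\omega$. The ratio to be bounded is $zg(z)$. By \eqref{eq:LY}, $P^0(z)+tP^1(z)\ne0$ for $\Re t>0$. Hence, wherever $P^1(z)\ne0$, we have $\Re(P^0/P^1)\ge0$, and so $1/g=P^0/P^1+z\omega_x$ has nonnegative real part.

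It follows that the rational function $\zeta\mapsto g(1/\zeta)$ is holomorphic with nonnegative real part for $\Re\zeta>0$. At infinity it equals $\Gamma_x(\omega)/\zeta+O(\zeta^{-3})$. By the Herglotz representation, $g(1/\zeta)=\int_\RR(\zeta-\ii t)^{-1}d\eta(t)$ for a positive measure $\eta$ of mass $\Gamma_x(\omega)$. Therefore $|g(z)|\le\Gamma_x(\omega)/\Re(1/z)$, which is the claim.
\end{proof}

Let $\Pi$ be a Poisson process on $\RR^2$ of intensity $\rho=\ell^{12}$, with expectation $\mathbf E$, and take
\begin{equation}\label{eq:weights}
 \omega_x=\rho^{-1}\,\big|\Pi\cap(ax+[0,a)^2)\big|\qquad(x\in Q_\ell).
\end{equation}
These weights are independent, with mean $a^2$ and variance $a^2/\rho$.

\begin{prop}\label{prop:sampling}
Let $\ell$ be sufficiently large and $a\le1/\ell$. With probability at least $1-C/\ell$, the polynomial $P_\omega$ has zeros, and their smallest modulus is within $C/\ell$ of $\alpha_\ell$.
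\end{prop}

\begin{proof}
Let $\bar P$ be the polynomial with all weights equal to $a^2$. Since $e^{H\sigma}=\cosh H\,(1+\sigma\tanh H)$, its first zero has modulus
\begin{equation}\label{eq:tan}
 a^{-15/8}\tan(a^{15/8}\alpha_\ell)=\alpha_\ell+O(a^{15/4})<3\bar\alpha .
\end{equation}
We compare $P_\omega$ with $\bar P$ near the imaginary axis, and then compare their zeros.

Put $\delta=\ell^{-3}$, and fix $z$ with $\Re z\ge\delta$ and $|z|\le4\bar\alpha$. Enumerate $Q_\ell$ as $x_1,x_2,\dots$. Let $\omega^j$ agree with $\omega$ on the first $j$ sites and equal $a^2$ elsewhere. As $P_\omega$ is affine in each weight,
\[
 \frac{P_\omega(z)}{\bar P(z)}=\prod_j(1+d_j),\qquad
 d_j=(\omega_{x_j}-a^2)\,\frac{\partial_{\omega_{x_j}}P_{\omega^{j-1}}(z)}{P_{\omega^{j-1}}(z)} .
\]
The $d_j$ are martingale differences. By \eqref{eq:decay}, the variable $\Gamma_{x_j}(\omega^{j-1})$ has mean at most $a^{7/4}\sum_xG(x)\le C$ and variance at most $\rho^{-1}a^{3/2}\sum_xG(x)^2\le C$. Lemma~\ref{lem:response} therefore gives
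\[
 \mathbf E\Big|\sum_jd_j\Big|^2=\mathbf E\sum_j|d_j|^2\le\frac{Ca^2|Q_\ell|}{\rho\,\delta^2}\le C\ell^{-4}.
\]
Outside an event of probability $C\ell^{-4}$, both $|\sum_jd_j|$ and $\sum_j|d_j|^2$ are at most $1/20$. Since $|\log(1+d)-d|\le|d|^2$ for $|d|\le1/2$, we then have
\begin{equation}\label{eq:close}
 \big|\log|P_\omega(z)|-\log|\bar P(z)|\big|\le1/10 .
\end{equation}
By a union bound, with probability $1-O(1/\ell)$ this holds at all points $\delta+\ii t$ and $2\delta+\ii t$ with $t\in\delta\ZZ\cap[0,3\bar\alpha]$. Moreover $\mathbf EP_\omega''(0)=\bar P''(0)\le C\ell^2$, so with probability $1-O(1/\ell)$ we also have $P_\omega''(0)\le\ell^3$. Assume that these events occur.

Let $P$ be either polynomial, and let $\ii y$ run over its zeros with multiplicity. Then $\sum_yy^{-2}=P''(0)\le\ell^3$. For $0\le t\le3\bar\alpha$, consider
\[
 V_P(t)=\log\left|\frac{P(2\delta+\ii t)}{P(\delta+\ii t)}\right|
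 =\frac12\sum_y\log\Big(1+\frac{3\delta^2}{\delta^2+(t-y)^2}\Big).
\]
If $|t-y|\le\delta$ for some $y$, then $V_P(t)\ge\frac12\log\frac52>\frac25$. If instead $|t-y|\ge1/\ell$ for every $y$, then $|y|\le C\ell|t-y|$, and
\[
 V_P(t)\le C\delta^2\ell^2\sum_yy^{-2}\le C/\ell<\tfrac15 .
\]
By \eqref{eq:close}, $|V_{P_\omega}-V_{\bar P}|\le\frac15$ on $\delta\ZZ\cap[0,3\bar\alpha]$. Hence every zero of either polynomial in $\ii[0,3\bar\alpha]$ lies within $\delta+1/\ell$ of a zero of the other. In view of \eqref{eq:tan}, this proves the proposition.
\end{proof}

\section{Changing the mesh}\label{sec:mesh}

Throughout this section $R$ is a sufficiently large real number. Call a list $\mathbf x=(x_1,\dots,x_N)$ of points of $[-R,R]^2$ \emph{$R$-separated} if $1\le N\le R$ and the second coordinates satisfy $x_{j+1}^{(2)}-x_j^{(2)}\ge1/R$. For $a<1/R$ the sites $\lfloor x_j/a\rfloor$ are distinct. By \eqref{eq:LY} and spin-flip symmetry, the monic polynomial
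\[
 \lambda\longmapsto\EE_\beta\Big[\prod_{j=1}^N\big(\lambda+\ii\phi_{\lfloor x_j/a\rfloor}\big)\Big]\qquad(m_\beta=a)
\]
then has only real roots. Denote the largest by $\lambda_a(\mathbf x)$.

\begin{prop}\label{prop:mesh}
If $\mathbf x$ is $R$-separated and $a,a'\in[\frac12R^{-85},R^{-85}]$, then $|\lambda_a(\mathbf x)-\lambda_{a'}(\mathbf x)|\le C$.
\end{prop}

In the application the roots are of order $\rho$, so this is a small relative error. The proof uses the exact matrix elements of the spin on a cylinder, which we now state.

Let $W\ge3$ be the circumference and $s=\sinh2\beta$. Define $\gamma(\theta)\ge0$ by $\cosh\gamma(\theta)=s+s^{-1}-\cos\theta$. Put
\[
 \Theta_+=\tfrac{2\pi}W\big(\ZZ+\tfrac12\big)\cap(-\pi,\pi],\qquad
 \Theta_-=\tfrac{2\pi}W\ZZ\cap(-\pi,\pi],\qquad
 \Delta f=\sum_{\theta\in\Theta_+}f(\theta)-\sum_{\theta\in\Theta_-}f(\theta),
\]
\[
 \nu(\theta)=\Delta\log\sinh\frac{\gamma(\theta)+\gamma(\cdot)}2,\quad
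 \xi=|1-s^{-4}|^{1/4},\quad \xi_T=e^{-\Delta\nu/4},\quad
 \tau(\theta,\theta')=\frac{\sin\frac{\theta-\theta'}2}{\sinh\frac{\gamma(\theta)+\gamma(\theta')}2}.
\]
Let $T$ be the row-to-row transfer matrix, with the in-row interaction split symmetrically, divided by its largest eigenvalue. Let $\hat\sigma_l$ be multiplication by the $l$th spin of a row.

\begin{prop}[Bugrij--Lisovyy formula]\label{prop:ff}
For $\beta\ne\beta_c$, the matrix $T$ has an orthonormal eigenbasis consisting of two families. The first is indexed by the even subsets $\mathbf q\subseteq\Theta_+$, with eigenvalues $\exp(-\sum_{q\in\mathbf q}\gamma(q))$. The second is indexed by the subsets $\mathbf p\subseteq\Theta_-$, even if $\beta>\beta_c$ and odd if $\beta<\beta_c$, with eigenvalues $\exp(-\frac12\Delta\gamma-\sum_{p\in\mathbf p}\gamma(p))$. The matrix elements of $\hat\sigma_l$ within a family vanish, and
\begin{equation}\label{eq:ff}
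 \langle\mathbf q|\hat\sigma_l|\mathbf p\rangle=\sqrt{\xi\xi_T}\,
 \prod_{q\in\mathbf q}\frac{e^{-\ii lq+\nu(q)/2}}{\sqrt{W\sinh\gamma(q)}}\,
 \prod_{p\in\mathbf p}\frac{e^{\ii lp-\nu(p)/2}}{\sqrt{W\sinh\gamma(p)}}\;
 \frac{\prod_{q<q'}\tau(q,q')\prod_{p<p'}\tau(p,p')}{\prod_{q,p}\tau(q,p)},
\end{equation}
where $q,q'$ range over $\mathbf q$ and $p,p'$ over $\mathbf p$.
\end{prop}

The formula was conjectured in \cite[formula (12)]{BL} and proved in \cite{GIPST,IL}. Phases depending only on $\mathbf q$ or only on $\mathbf p$ have been absorbed into the eigenvectors. We need the signs as well as the moduli. They are computed in \cite[Section 6]{IL} for $\beta>\beta_c$, and Appendix~\ref{sec:appendix} records the continuation to $\beta<\beta_c$.

Fix an $R$-separated list $\mathbf x$. We vary the mesh $b$, the rescaled circumference $w$ and the points together, in the box
\[
 \calK=\big\{(b,w,\mathbf y)\in\RR^{2N+2}:\ 0\le b\le R^{-46},\ |w-R^5|\le R^{-8},\ |y_j-x_j|\le R^{-8}\text{ for all }j\big\}.
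\]
The parameters at which we use an actual lattice model form the subset
\[
 \calE=\big\{(b,w,\mathbf y)\in\calK:\ b\ge R^{-86},\ w\in b\ZZ,\ y_j\in b\ZZ^2\text{ for all }j\big\}.
\]
For $I\subseteq\{1,\dots,N\}$, write $\mathbf y_I=(y_j)_{j\in I}$, and recall $S_b$ from \eqref{eq:S}.

\begin{lem}\label{lem:polynomial}
For every $I$ there is a real polynomial $\Psi_I$ on $\RR^{2N+2}$, of degree at most $R^{15}$, such that
\[
 |S_b(\mathbf y_I)-\Psi_I(b,w,\mathbf y)|\le e^{-cR^5}\qquad\text{on }\calE .
\]
\end{lem}

\begin{proof}
We may assume that $k=|I|$ is even and positive. Let $(b,w,\mathbf y)\in\calE$, $m_\beta=b$ and $W=w/b$, so that $R^{50}\le W\le2R^{91}$. Denote the sites $y_j/b$, $j\in I$, by $(l_1,n_1),\dots,(l_k,n_k)$. Then $n_{i+1}-n_i\ge1/(2Rb)$. From \eqref{eq:mass} we have $s+s^{-1}=1+\cosh b$, and hence
\begin{equation}\label{eq:dispersion}
 \sinh^2\frac{\gamma(\theta)}2=\sinh^2\frac b2+\sin^2\frac\theta2,\qquad
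 s^{-1/2}-s^{1/2}=\sqrt2\,\sinh\frac b2 .
\end{equation}
In particular $\gamma(\theta)\ge\max(b,|\theta|/2)$ on $[-\pi,\pi]$. We make three approximations to the spin correlation, each with error at most $e^{-cR^5}$. The normalization $b^{-k/8}\le e^{CR\log R}$ only changes $c$.

\emph{Passing to the cylinder.} By \eqref{eq:mixing} with $r=\lfloor W/6\rfloor$, after a translation, we may replace the correlation in the plane by the one on the infinite cylinder of circumference $W$. This equals
\begin{equation}\label{eq:chain}
 \langle\Omega|\hat\sigma_{l_1}T^{n_2-n_1}\hat\sigma_{l_2}\cdots T^{n_k-n_{k-1}}\hat\sigma_{l_k}|\Omega\rangle,
\end{equation}
where $\Omega$ is the eigenvector with $\mathbf q=\varnothing$. All operators here have norm one.

\emph{Removing $\nu$, $\xi_T$ and $\Delta\gamma$.} Suppose that $f$ is $2\pi$-periodic and holomorphic on the strip $|\Im\theta|\le b/2$. Only the Fourier coefficients at odd multiples of $W$ contribute to $\Delta f$, so $|\Delta f|\le CWe^{-w/2}\sup|f|$. On this strip,
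\[
 \Re(1+\cosh b-\cos\theta)\ge\cosh(b/2).
\]
Thus $\gamma$ is holomorphic and bounded there, with $\Re\gamma\ge b/2$ and $|\Im\gamma|<\pi/2$. For real $\theta$, the function $\log\sinh\frac12(\gamma(\theta)+\gamma(\cdot))$ is then holomorphic and $O(\log(1/b))$. Consequently
\[
 |\Delta\gamma|+\sup_\theta|\nu(\theta)|+|\log\xi_T|\le e^{-R^5/3}.
\]
Define $\tilde T$ and $\tilde\sigma_l$ by the formulas of Proposition~\ref{prop:ff}, with $\Delta\gamma$ and $\nu$ replaced by zero and $\xi_T$ by one. Then $\tilde\sigma_l=D\hat\sigma_lD$ for a diagonal matrix $D$ with $\|D-1\|\le CWe^{-R^5/3}$. Also $\|\tilde T^n-T^n\|\le n|\Delta\gamma|$. Since $W$, $k$ and the differences $n_{i+1}-n_i$ are bounded by powers of $R$, we may replace $T,\hat\sigma_l$ by $\tilde T,\tilde\sigma_l$ in \eqref{eq:chain}.

\emph{Truncating the intermediate states.} Label a momentum $\theta=2\pi j/W$ by $j\in\frac12\ZZ$. Keep only the eigenvectors with at most $R^6$ momenta, all satisfying $|j|\le R^{11}$. Every other eigenvector has $\sum\gamma\ge bR^6$. Inserting the corresponding projection therefore changes each $\tilde T^{n_{i+1}-n_i}$ by at most $e^{-R^5/2}$ in norm.

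Let $\tilde\Psi_I(b,w,\mathbf y)$ be the resulting expression, multiplied by $b^{-k/8}$. It is a sum of at most $e^{CR^7\log R}$ terms, indexed by labels which do not depend on $(b,w,\mathbf y)$. We claim that each term extends holomorphically to the complex polydisc of radius $R^{-7}$ about $(0,R^5,\mathbf x)$.

On this polydisc, $\theta_j=2\pi jb/w=O(1/R)$. By \eqref{eq:dispersion}, the function $\varepsilon_j=\gamma(\theta_j)/b$ is holomorphic, including at $b=0$, with
\[
 \varepsilon_j=\big(1+O(1/R)\big)\sqrt{1+(2\pi jR^{-5})^2}.
\]
Likewise $(s^{-4}-1)/b=2\sqrt2+O(b)$ is holomorphic, so $b^{-1/8}\sqrt\xi$ is holomorphic and bounded. The functions
\[
 W\sinh\gamma(\theta_j)=\big(1+O(1/R)\big)\,w\varepsilon_j,\qquad
 \tau(\theta_j,\theta_{j'})=\big(1+O(1/R)\big)\frac{2\pi(j-j')}{w(\varepsilon_j+\varepsilon_{j'})}\quad(j\ne j')
\]
are holomorphic, with moduli in $[R^{-12},R^{12}]$. Each term contains $O(R^{13})$ factors of these kinds, raised to the powers $\pm1$ or $-1/2$. The remaining factors have the form $\exp(\pm2\pi\ii j\,y_i^{(1)}/w)$ or $\exp(-(y_{i'}^{(2)}-y_i^{(2)})\varepsilon_j)$. There are $O(R^7)$ of them, each of modulus at most $e^{CR^7}$. This proves the claim, and shows that $|\tilde\Psi_I|\le e^{CR^{14}}$ on the polydisc.

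The box $\calK$ lies in the concentric polydisc of half the radius. By Cauchy's estimate on complex lines through the centre, the Taylor polynomial of total degree $\lfloor R^{15}\rfloor$ approximates $\tilde\Psi_I$ on $\calK$ within $e^{CR^{14}}2^{-R^{15}}$. Its real part is the required $\Psi_I$.
\end{proof}

For $a\in[\frac12R^{-85},R^{-85}]$, let $v_a=\big(a,\ a\lfloor R^5/a\rfloor,\ (a\lfloor x_j/a\rfloor)_j\big)\in\calE$.

\begin{lem}\label{lem:markov}
Let $g$ be a real polynomial on $\RR^{2N+2}$ of degree at most $R^{18}$. For $a,a'\in[\frac12R^{-85},R^{-85}]$,
\[
 |g(v_a)-g(v_{a'})|\le CR^{-3}\sup_\calE|g| .
\]
\end{lem}

\begin{proof}
Markov's inequality \cite[Chapter 4]{DL} states that a polynomial $p$ of degree $n$ on an interval $J$ satisfies $\sup_J|p'|\le2n^2|J|^{-1}\sup_J|p|$. Put $B=\sup_\calK|g|$. On $\calK$ we thus have $|\partial_bg|\le2R^{82}B$, and each of the other $2N+1$ partial derivatives is at most $R^{44}B$.

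Every point of $\calK$ differs from a point of $\calE$ by at most $R^{-86}$ in the first coordinate and at most $R^{-46}$ in each of the others. Hence
\[
 B\le\sup_\calE|g|+\big(2R^{-4}+(2R+1)R^{-2}\big)B,
\]
so $B\le2\sup_\calE|g|$. Finally, $v_a$ and $v_{a'}$ differ by at most $R^{-85}$ in each coordinate, and the derivative bounds give the lemma.
\end{proof}

The Lee--Yang theorem supplies the bound on $\calE$ that this lemma requires.

\begin{proof}[Proof of Proposition~\ref{prop:mesh}]
For $v=(b,w,\mathbf y)\in\calE$, consider
\[
 F_v(\lambda)=\sum_{|I|\text{ even}}(-1)^{|I|/2}R^{-2|I|}S_b(\mathbf y_I)\,\lambda^{N-|I|}.
\]
By \eqref{eq:LY}, its roots $\zeta_1(v)\ge\dots\ge\zeta_N(v)$ are real, and $\zeta_1(v_a)=R^{-2}\lambda_a(\mathbf x)$. By \eqref{eq:decay},
\[
 \sum_j\zeta_j(v)^2=2R^{-4}\sum_{i<j}S_b(y_i,y_j)\le CR^{-7/4}\le1 .
\]
So the roots lie in $[-1,1]$, and the coefficients of $F_v$ have modulus at most $2^R$.

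Let $f(t)=\max(t-\zeta_1(v_{a'}),0)$. This function is $1$-Lipschitz. Jackson's theorem \cite[Chapter 7]{DL} provides a polynomial $\varphi$ of degree at most $n=\lfloor R^3\rfloor$ with $|f-\varphi|\le C/n$ on $[-1,1]$. As $|\varphi|\le3$ there, its coefficients are at most $C^n$ in modulus. By Newton's identities, $\sum_j\varphi(\zeta_j(v))$ is a polynomial of degree at most $n$ in the coefficients of $F_v$, and its own coefficients have total modulus at most $C^n$.

In this polynomial, replace each $S_b(\mathbf y_I)$ by $\Psi_I(v)$. The result is a polynomial $g(v)$ of degree at most $R^{18}$. By Lemma~\ref{lem:polynomial}, the replacement changes the value on $\calE$ by at most
\[
 C^n\,n\,(2^R+1)^n\,2^Re^{-cR^5}\le e^{CR^4-cR^5}.
\]
Since $N/n\le CR^{-2}$, it follows that
\[
 \Big|g(v)-\sum_jf(\zeta_j(v))\Big|\le CR^{-2},\qquad|g(v)|\le CR\qquad(v\in\calE).
\]
Lemma~\ref{lem:markov} now gives $|g(v_a)-g(v_{a'})|\le CR^{-2}$. The function $f$ is nonnegative and vanishes at all the roots of $F_{v_{a'}}$. Therefore
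\[
 \zeta_1(v_a)-\zeta_1(v_{a'})\le\sum_jf(\zeta_j(v_a))\le CR^{-2}.
\]
Multiply by $R^2$ and exchange $a$ and $a'$.
\end{proof}

\section{The limit}\label{sec:limit}

\begin{proof}[Proof of \eqref{eq:main}]
Let $a$ be small and $a'\in[a/2,a]$. Set
\[
 \ell=a^{-1/2380},\qquad R=\ell^{28}=a^{-1/85},\qquad\rho=\ell^{12}.
\]
Use the same Poisson process $\Pi$ in \eqref{eq:weights} for both meshes. Let $\mathbf x$ list its points in $[0,\ell)^2$ by increasing second coordinate. Their expected number is $\ell^{14}$. The expected number of pairs with vertical distance below $1/R$ is at most $\rho^2\ell^3/R=1/\ell$. The expected number of points in $[0,\ell+a)^2\setminus[0,\ell)^2$ is at most $3\rho\ell a\le1/\ell$. Hence there is a realization in which $\mathbf x$ is $R$-separated, this last region is empty, and the conclusion of Proposition~\ref{prop:sampling} holds for both $a$ and $a'$.

For this realization, at mesh $a$,
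\[
 P_\omega(z)=\EE_\beta\Big[\prod_j\big(1+z\rho^{-1}\phi_{\lfloor x_j/a\rfloor}\big)\Big].
\]
Its first zero has modulus $y=\rho/\lambda_a(\mathbf x)$. At mesh $a'$ the modulus is $y'=\rho/\lambda_{a'}(\mathbf x)$. Propositions~\ref{prop:doubling} and~\ref{prop:sampling} give
\[
 |y-\alpha(a)|+|y'-\alpha(a')|\le C\ell^{-1}\log\ell .
\]
In particular $y$ and $y'$ are bounded, so Proposition~\ref{prop:mesh} gives $|y-y'|\le Cyy'/\rho\le C/\rho$. With $\kappa=1/2400$, we conclude that
\[
 |\alpha(a)-\alpha(a')|\le Ca^{\kappa}\qquad(a/2\le a'\le a).
\]
Summing over dyadic scales shows that $\alpha(a)$ has a limit $\alpha_*$ as $a\downarrow0$, with $|\alpha(a)-\alpha_*|\le Ca^\kappa$. The limit is positive because $\alpha\ge c$. Finally, $\calL_\beta m_\beta^{-15/8}=\alpha(a)/\beta$ and $\beta=\beta_c+O(a)$. This proves \eqref{eq:main} with $A=\alpha_*/\beta_c$.
\end{proof}

It remains to identify the constant.

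\begin{proof}[Proof of the assertion about $\Phi$]
Fix points $x_1,\dots,x_n$ with distinct second coordinates. Once ordered, they are $R$-separated for all large $R$. By \eqref{eq:decay}, \eqref{eq:tree} and the expansion of moments in cumulants, $S_b(\mathbf y)$ is bounded on $\calE$ by a constant $C_{\mathbf x}$. Lemmas~\ref{lem:polynomial} and~\ref{lem:markov}, with $R=a^{-1/85}$, then give $|S_a(\mathbf x)-S_{a'}(\mathbf x)|\le C_{\mathbf x}a^{3/85}$ for small $a$ and $a'\in[a/2,a]$. This recovers the convergence of \eqref{eq:S}.

Consequently $a^{-n/8}u_n(0,\lfloor x_2/a\rfloor,\dots,\lfloor x_n/a\rfloor)\to U_n(0,x_2,\dots,x_n)$ almost everywhere. By \eqref{eq:decay},
\[
 a^{-1/4}G(\lfloor x/a\rfloor-\lfloor y/a\rfloor)\le C|x-y|^{-1/4}e^{-|x-y|/2},
\]
so \eqref{eq:tree} provides an integrable majorant. For even $n$, dominated convergence gives
\[
 \mu_n(a)\longrightarrow\mu_n^*:=\frac1{(n-1)!}\int|U_n(0,x_2,\dots,x_n)|\,dx_2\cdots dx_n,
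 \qquad -\Phi(\ii t)=\sum_{k\ge1}\frac{\mu_{2k}^*}{2k}\,t^{2k}.
\]

Letting $\ell\to\infty$ in \eqref{eq:bulk} and using \eqref{eq:pn-upper}, we get $\mu_n\le C\alpha^{-n}$. Since $p_n(\Lambda_L,\Lambda_L)\le a^2|\Lambda_L|\mu_n$, the lower bound in \eqref{eq:derivatives2} gives $\mu_{2k}\ge c\,\ell_k^{-2}\alpha^{-2k}$. Both bounds are uniform in $a$. Therefore
\[
 c\,\ell_k^{-2}\,\alpha_*^{-2k}\le\mu_{2k}^*\le C\alpha_*^{-2k}\qquad(k\ge1),
\]
and $\Phi$ has radius of convergence $\alpha_*=\beta_cA$. The even series $-\Phi(\ii t)$ has nonnegative coefficients, so it is singular at $t=\pm\alpha_*$ by Pringsheim's theorem. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{The spin matrix elements in the disordered phase}\label{sec:appendix}

We deduce Proposition~\ref{prop:ff} for $\beta<\beta_c$ from the case $\beta>\beta_c$. Fix $W$ and put $g=2\beta+\log\tanh\beta$. This function has a simple zero at $\beta_c$, is positive for $\beta>\beta_c$, and satisfies $\gamma(0)=|g|$. For $\theta\in(-\pi,\pi]\setminus\{0\}$, the function $\gamma(\theta)>|g|$ is real analytic in $\beta\in(0,\infty)$. So is
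\[
 r_\theta(g)=\frac{\sinh\frac12(\gamma(\theta)+g)}{|\sin\frac\theta2|}>0 .
\]
The identity $\cosh\gamma(\theta)-\cosh g=1-\cos\theta$ gives $r_\theta(g)r_\theta(-g)=1$. For $\mathbf q\subseteq\Theta_+$ and $\mathbf p'\subseteq\Theta_-\setminus\{0\}$, define
\[
 X(g)=\frac{\prod_{q\in\Theta_+}r_q(g)}{\prod_{p\in\Theta_-\setminus\{0\}}r_p(g)},\qquad
 Y(g)=X(g)^{1/4}\prod_{q\in\mathbf q}r_q(g)^{-1/2}\prod_{p\in\mathbf p'}r_p(g)^{1/2}.
\]
Then $Y(-g)=Y(g)^{-1}$.

We isolate the occurrences of $\gamma(0)$ in \eqref{eq:ff}. Since $\prod_{q\in\Theta_+}|2\sin\frac q2|=2$ and $\prod_{p\in\Theta_-\setminus\{0\}}|2\sin\frac p2|=W$, we have
\[
 e^{\nu(0)}=\frac{X(|g|)}{W\sinh|g|}.
\]
Up to positive factors not involving $\gamma(0)$, the quantity $e^{\nu(\theta)}$ equals $r_\theta(|g|)^{-1}$ for $\theta\ne0$, and $\xi_T^4$ equals $X(|g|)^2/\sinh|g|$. Thus, on either side of $\beta_c$, the right side of \eqref{eq:ff} is
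\[
 B\,Y(|g|)\quad\text{if }\mathbf p=\mathbf p',\qquad\qquad
 \epsilon\,B\,Y(|g|)^{-1}\quad\text{if }\mathbf p=\mathbf p'\cup\{0\}.
\]
Here $\epsilon=(-1)^{|\mathbf p'|}\prod_{q\in\mathbf q}\operatorname{sgn}q$. The factor $B=B(l,\mathbf q,\mathbf p')$ is $((1-s^{-4})/\sinh g)^{1/8}$ times an analytic expression in the $\gamma(\theta)$ with $\theta\ne0$, so it is analytic across $\beta_c$.

The matrices prescribed by Proposition~\ref{prop:ff} for $\beta>\beta_c$ therefore continue analytically to all $\beta>0$, on replacing $|g|$ by $g$. For $\beta<\beta_c$ we have $g=-|g|$. There the continued matrices are the ones prescribed by the proposition, after relabelling $\mathbf p$ as $\mathbf p\mathbin{\triangle}\{0\}$ and absorbing the two factors of $\epsilon$ into the basis vectors. The eigenvalues match as well, since the zero momentum contributes $e^{\pm g/2}$.

Finally, two tuples of Hermitian matrices of the same size are simultaneously unitarily equivalent if and only if the traces of all words in them agree \cite{Wie}. For $(T,\hat\sigma_0,\dots,\hat\sigma_{W-1})$ and the continued matrices, these traces are real analytic in $\beta$ and agree for $\beta>\beta_c$. Hence they agree for $\beta<\beta_c$, as required.

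\end{document}
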